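\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\Par}{\mathcal P}

\title{Oscillations and VC Dimension of\\ Sigmoidal Networks of Bounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A feedforward network of fixed depth with $W$ parameters has VC dimension $O(W\log W)$ if its activation function is piecewise polynomial. We show that this bound fails for the standard sigmoid. With three hidden layers, the VC dimension can exceed $W\log W$ by a factor of order $(\log\log W/\log\log\log W)^{1/2}$. The same factor is gained over the bound $O(WL\log W)$ for piecewise linear activations at every depth $3\le L\le W^{1/3}$. The underlying reason is that a sigmoidal network with one input and only two hidden layers can change sign superpolynomially often. The proofs combine singular limits of the activation function and bit extraction with a recent decomposition, due to Frijio, of a truncated theta series into products of sparse polynomials. We prove the form of this decomposition that we need. The results also cover the hyperbolic tangent, the softplus and the exponential linear unit.
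\end{abstract}

\noindent\textbf{Keywords:} VC dimension, sigmoidal networks, bounded depth, real zeros, sparse polynomials

\noindent\textbf{MSC2020:} 68Q32, 68T07, 68Q17, 26C10.

\section{Introduction}\label{sec:intro}

The Vapnik--Chervonenkis (VC) dimension of a family of classifiers governs the number of examples needed to learn it, and its growth with the size of a neural network is a classical subject in learning theory; see \cite{AB,BM} and the references therein. We are concerned with layered networks
\begin{equation}\label{eq:net}
f=A_{L+1}\circ\sigma\circ A_L\circ\cdots\circ\sigma\circ A_1:\R^d\to\R ,
\end{equation}
where the $A_i$ are affine maps, the activation function $\sigma:\R\to\R$ acts on each coordinate, and $L$ is the number of hidden layers. We write $W$ for the number of adjustable parameters.

For piecewise polynomial $\sigma$ and fixed $L$ the order of growth is known. Threshold networks have VC dimension $O(W\log W)$ \cite{BH}, and this order is attained at bounded depth \cite{Maass,Sakurai}. For a general piecewise polynomial activation the upper bound is $O(WL\log W+WL^2)$ \cite{BMM}, and for a piecewise linear one it is $O(WL\log W)$ \cite{BHLM}. In all of these cases, networks of fixed depth satisfy
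\begin{equation}\label{eq:WlogW}
\operatorname{VCdim}=O(W\log W).
\end{equation}

Much less is known for the standard sigmoid $\sigma(z)=1/(1+\e^{-z})$. The VC dimension is finite \cite{MS}, and in fact $O(W^4)$ \cite{KM}. A lower bound of order $W^2$ was found in \cite{KS}, using networks whose depth grows with $W$. For fixed depth the best lower bound has, to our knowledge, remained the bound of order $W\log W$ inherited from threshold networks; the gap is discussed in \cite{AB,BM}. This leaves a basic question: \emph{does \eqref{eq:WlogW} hold for sigmoidal networks of fixed depth?}

A related question concerns oscillation. A piecewise polynomial network with one input and fixed depth changes sign at most polynomially often in $W$, which is the basis of the depth separation theorems in \cite{Telgarsky}. For the standard sigmoid, the general bounds supplied by the theory of Pfaffian functions are exponential; see \cite{BS,KM}.

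The aim of this work is to show that sigmoidal networks differ from piecewise polynomial ones in both respects. Two hidden layers suffice for superpolynomially many sign changes, and \eqref{eq:WlogW} is false for every fixed $L\ge3$.

The algebraic input comes from Frijio's recent disproof \cite{Frijio} of the $\tau$-conjecture for Newton polygons and of Koiran's real $\tau$-conjecture \cite{Koiran}. He writes a truncated theta series with $2^n$ terms as a sum of products of sparse polynomials of total size $2^{o(n)}$. He also points to related constructions in \cite{Claude,Gerko}, which we know only through his account. We turn such a representation into a network by using two singular limits of $\sigma$: its tail produces exponentials, and its finite differences produce products, as in \cite{KS,LTR}. The resulting network reads $n/3-O(1)$ bits out of one real weight at a cost of $2^{o(n)}$ parameters. Sharing it among many weights, in the manner of the bit extraction constructions of \cite{BHLM,BMM}, gives the lower bounds on the VC dimension.

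The paper is organised as follows. Section \ref{sec:setup} fixes the class of networks, and Section \ref{sec:results} states the main results. The decomposition of the theta series is derived in Section \ref{sec:theta}, and the main results are proven in Section \ref{sec:proofs}. Section \ref{sec:application} contains a comparison with ReLU networks, and Section \ref{sec:outlook} discusses what remains open.

\section{Setup and assumptions}\label{sec:setup}

An \emph{architecture} is a directed graph whose nodes are arranged in an input layer, $L$ hidden layers and a single output node. Every edge joins a layer to the next one, but not all such edges need be present. Each edge carries a real weight and each non-input node carries a real bias; these are the \emph{parameters}. A hidden node applies $\sigma$ to the resulting affine function of its predecessors, and the output node returns the affine function itself. A choice of the parameters gives a \emph{network} \eqref{eq:net}.

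A finite set $Z\subset\R^d$ is \emph{shattered} by an architecture if every subset of $Z$ has the form $Z\cap\{f>0\}$ for some choice of the parameters. The \emph{VC dimension} is the supremum of the sizes of shattered sets. Let $V_\sigma(W,L)$ be the largest VC dimension of an architecture with at most $W$ parameters and at most $L$ hidden layers. The number $d$ of inputs is not prescribed.

\begin{assumption}\label{ass}
The function $\sigma:\R\to\R$ is continuous and has the following properties.
\begin{enumerate}
\item[(i)] There is an open interval on which $\sigma$ is $C^\infty$ and is not a polynomial.
\item[(ii)] There are constants $\sigma_-\in\R$, $\kappa>0$ and $c_0\neq0$ such that $\e^{-\kappa z}(\sigma(z)-\sigma_-)\to c_0$ as $z\to-\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}
Assumption \ref{ass} holds with $(\sigma_-,\kappa,c_0)=(0,1,1)$ for the standard sigmoid and for the softplus $\log(1+\e^z)$. It holds with $(-1,2,2)$ for $\tanh$, and with $(-1,1,1)$ for the exponential linear unit.
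\end{remark}

Logarithms are natural throughout. For large $n$ and $W$ we write
\[
\Phi(n):=n\sqrt{\frac{\log\log n}{\log n}},\qquad
\omega(W):=\sqrt{\frac{\log\log W}{\log\log\log W}} ,
\]
so that $\Phi(n)=o(n)$ and $\omega(W)\to\infty$.

\section{Main results}\label{sec:results}

We state (i) a result on the oscillation of networks with two hidden layers, and (ii) a lower bound on the VC dimension. The constants in both are independent of $\sigma$.

\subsection{Superpolynomial oscillation}

\begin{thm}\label{thm:osc}
Let $\sigma$ satisfy Assumption \ref{ass}. There are constants $C,c>0$ such that the following assertions hold.
\begin{enumerate}
\item For every sufficiently large $n$ there is a network $f_n$ with one input, two hidden layers and at most $\e^{C\Phi(n)}$ parameters such that
\begin{equation}\label{eq:alt}
(-1)^af_n(u)>0\qquad\text{whenever } a\in\{0,\dots,2^n-1\} \text{ and } |u-a|\le\tfrac14 .
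\end{equation}
\item For every sufficiently large $W$ there is a network with one input, two hidden layers and at most $W$ parameters which changes sign at least $W^{c\,\omega(W)}$ times.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:proof_osc}. The network $f_n$ approximates an explicit function $\Theta_n$, introduced in Section \ref{sec:theta}.

\subsection{Lower bounds on the VC dimension}

\begin{thm}\label{thm:vc}
Let $\sigma$ satisfy Assumption \ref{ass}. There are constants $c,W_0>0$ such that
\[
V_\sigma(W,L)\ \ge\ c\,WL\log W\,\sqrt{\frac{\log\log W}{\log\log\log W}}
\]
for all $W\ge W_0$ and $3\le L\le W^{1/3}$. In particular $V_\sigma(W,3)/(W\log W)\to\infty$, so that \eqref{eq:WlogW} fails for every fixed $L\ge3$.
\end{thm}

Theorem \ref{thm:vc} is proven in Section \ref{sec:proof_vc}. For $L=3$ the architecture is simple: it computes a linear form in the inputs and feeds it to the network of Theorem \ref{thm:osc}.

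\begin{remark}\label{rem:weights}
The definition of the VC dimension places no restriction on the size or precision of the parameters, and our networks make full use of this freedom. The results make no claim about networks with bounded weights or about classification with a prescribed margin. The upper bounds in \cite{BHLM,BMM} also allow arbitrary real parameters, so the comparison is made within the same model.
\end{remark}

\section{Decomposition of the theta series}\label{sec:theta}

This section is devoted to the following statement.

\begin{proposition}\label{prop:theta}
There is a constant $C_0$ with the following property. For every sufficiently large $n$ there is an integer $n'\in[n,2n]$ such that
\begin{equation}\label{eq:sps}
P_n(X):=\sum_{a=0}^{2^{n'}-1}\e^{-4a^2}(-X)^a=\sum_{i=1}^k\prod_{j=1}^rP_{ij}(X),
\end{equation}
where the $P_{ij}\in\R[X]$ have at most $t$ monomials each, $2\le r\le\log n$, and $k,t\le\e^{C_0\Phi(n)}$.
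\end{proposition}

The construction, including Lemmas \ref{lem:sep} and \ref{lem:merge}, is that of \cite[Sections 2--5]{Frijio}. The bound stated there is $\log(krt)=O(n/(\log n)^{1/4})$, and it covers a version in two variables. In one variable the monomials of each factor can be counted directly from the binary digits of their exponents, and this gives the smaller bound above. We include the whole argument so that the paper is self-contained.

Let $\Par(e)$ be the set of partitions of the integer $e\ge0$, and write $|\pi|=e$ for $\pi\in\Par(e)$. The number $|\Par(e)|$ is non-decreasing in $e$, and
\begin{equation}\label{eq:partitions}
|\Par(e)|\le\e^{3\sqrt e},\qquad |\Par((\mu+1)^2)|\ge2^{\mu}\quad(\mu\in\mathbb N).
\end{equation}
The first inequality is classical \cite[Theorem 14.5]{Apostol}. For the second, take any subset of $\{2,\dots,\mu+1\}$ and add parts equal to $1$.

\subsection{A separation identity}

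\begin{lemma}[{\cite[Lemma 3.1]{Frijio}}]\label{lem:sep}
Let $e_0,e_1\ge0$ and $\ell=e_0+e_1$. There are real functions $F_0,\dots,F_{2\ell}$ of $\alpha,\alpha'\in\Par(e_0)$ and $\beta,\beta'\in\Par(e_1)$ such that
\[
\mathbf 1_{\alpha=\alpha'}\mathbf 1_{\beta=\beta'}=\sum_{s=0}^{2\ell}F_s(\alpha,\beta,\alpha',\beta'),
\]
and such that, with $\bar s:=2\ell-s$,
\begin{enumerate}
\item[(a)] $F_s$ has rank at most $(s+1)^2|\Par(s)|$ as a matrix indexed by $(\alpha,\beta)$ and $(\alpha',\beta')$;
\item[(b)] $F_s$ has rank at most $(\bar s+1)^2|\Par(\bar s)|$ as a matrix indexed by $(\alpha,\beta')$ and $(\alpha',\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(\zeta)=(1-\zeta)/(1-z\zeta)$. For $p,q\ge1$, let $B_{pq}(z)$ be the coefficient of $\zeta^q$ in $\phi(\zeta)^p$. This is a polynomial of degree at most $q$, and $B_{pq}(1)=0$. As formal power series,
\[
\sum_{j\ge1}\frac{z^j}{j}\phi(\zeta)^j\phi(\eta)^j=-\log\big(1-z\phi(\zeta)\phi(\eta)\big)
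=-\log\frac{(1-z)(1-z\zeta\eta)}{(1-z\zeta)(1-z\eta)} .
\]
Comparing coefficients of $\zeta^p\eta^q$ gives
\begin{equation}\label{eq:orth}
\sum_{j\ge1}\frac{z^j}{j}B_{jp}(z)B_{jq}(z)=\frac{z^p}{p}\,\mathbf 1_{p=q}.
\end{equation}

Take four sequences of variables $x,y,x',y'$, indexed by the positive integers. For a partition $\alpha$, write $x^\alpha$ for the product of the $x_p$ over the parts $p$ of $\alpha$, with multiplicity. Define
\begin{align*}
R(x,y)&=\sum_{p,q\ge1}\frac{z^qB_{pq}(1/z)}{p}\,x_py_q,\\
Q&=R(x,y)+R(x',y')+\sum_{p\ge1}\frac{z^p}{p}(x_px'_p+y_py'_p)
+\sum_{p,q\ge1}\frac{z^pB_{pq}(z)}{p}(x_py'_q+x'_py_q).
\end{align*}
Let $H(\alpha,\beta,\alpha',\beta';z)$ be the coefficient of $x^\alpha y^\beta x'^{\alpha'}y'^{\beta'}$ in $\exp Q$.

In $Q$, the coefficient of a product of two variables with indices $p,q$ is a polynomial $\chi(z)$ of degree at most $p+q$. Interchanging $y$ and $y'$ replaces each such $\chi(z)$ by $z^{p+q}\chi(1/z)$. The four partitions have total size $2\ell$, so $H$ is a polynomial of degree at most $2\ell$ and
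\begin{equation}\label{eq:sym}
H(\alpha,\beta',\alpha',\beta;z)=z^{2\ell}H(\alpha,\beta,\alpha',\beta';1/z).
\end{equation}
At $z=1$ all of the $B_{pq}$ vanish. Hence $H|_{z=1}=\gamma(\alpha)\gamma(\beta)\mathbf 1_{\alpha=\alpha'}\mathbf 1_{\beta=\beta'}$, where $\gamma(\pi)=\prod_j(j^{m_j}m_j!)^{-1}$ and $m_j$ is the number of parts of $\pi$ equal to $j$. We take $F_s$ to be the coefficient of $z^s$ in $H/(\gamma(\alpha)\gamma(\beta))$, which gives the required identity. The division only rescales rows and columns of the matrices in (a) and (b), so it does not affect their ranks.

Set $U_j=x_j+\sum_qB_{jq}(z)y_q$ and $U'_j=x'_j+\sum_qB_{jq}(z)y'_q$. By \eqref{eq:orth},
\[
Q=R(x,y)+R(x',y')+\sum_{j\ge1}\frac{z^j}{j}U_jU'_j ,
\]
and therefore
\[
\exp Q=\sum_\pi z^{|\pi|}\gamma(\pi)\big(\e^{R(x,y)}U^\pi\big)\big(\e^{R(x',y')}U'^{\pi}\big),
\]
where $\pi$ runs over all partitions. Neither bracket contains a negative power of $z$. The coefficient of $z^s$ is thus a sum of products of a series in $(x,y)$ and a series in $(x',y')$. There is one product for each $\pi$ with $|\pi|\le s$ and each way of distributing $z^{s-|\pi|}$ between the brackets, hence at most $(s+1)^2|\Par(s)|$ in total. This proves (a), and (b) follows from (a) and \eqref{eq:sym}.
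\end{proof}

\subsection{Merging vertices}

A \emph{scheme} of type $(K,\nu,E)$ is a directed multigraph on $K$ vertices with exactly $\nu$ edges for each ordered pair of vertices, loops included, together with the following data.
\begin{itemize}
\item Each edge has an integer \emph{level} $e\ge0$, and each of its two ends takes a label in $\Par(e)$. The levels sum to at most $E$.
\item The set $\{0,\dots,n'-1\}$ is partitioned into sets $D_v$ of size $n'/K$, one for each vertex $v$.
\item Each vertex $v$ has a \emph{table}, which assigns a polynomial in $\R[X]$ to each labelling of the edge ends at $v$. Every exponent in these polynomials has the form $\sum_{i\in D}2^i$ with $D\subseteq D_v$.
\end{itemize}
The \emph{value} of the scheme is the product of the table entries, summed over all labellings in which the two ends of every edge agree. The number of edges is $M=\nu K^2$.

\begin{lemma}[{cf.\ \cite[Lemma 4.1]{Frijio}}]\label{lem:merge}
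Let $\nu$ be even. The value of a scheme of type $(q^2,\nu,E)$ with $M$ edges is a sum of at most $(2E+1)^{3M/2}$ values of schemes of type $(q,\nu q^2/2,E)$. Each of these has $M/2$ edges.
\end{lemma}

\begin{proof}
Arrange the vertices in a $q\times q$ grid and number the parallel edges from $1$ to $\nu$. For all $i,j,i',j'$ and $m\le\nu/2$, pair the edge $(i,j)\to(i',j')$ numbered $2m-1$ with the edge $(i,j')\to(i',j)$ numbered $2m$. Every edge belongs to exactly one pair. Denote the labels at the tail and head by $\alpha,\alpha'$ for the first edge and by $\beta,\beta'$ for the second. Then
\begin{itemize}
\item $(\alpha,\beta)$ lie in row $i$ and $(\alpha',\beta')$ lie in row $i'$;
\item $(\alpha,\beta')$ lie in column $j$ and $(\alpha',\beta)$ lie in column $j'$.
\end{itemize}

Write the value as a sum over independent labels at all edge ends, with a factor $\mathbf 1_{\alpha=\alpha'}\mathbf 1_{\beta=\beta'}$ for each pair. Expand these factors by Lemma \ref{lem:sep}, and fix an index $s$ for each pair. There are at most $(2E+1)^{M/2}$ choices. Summing over the pairs gives $\sum s+\sum\bar s\le2E$, so one of the two sums is at most $E$.

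Suppose that $\sum s\le E$. By Lemma \ref{lem:sep}(a), each $F_s$ is a sum of at most $(2E+1)^2$ functions of the form
\[
\sum_{\pi\in\Par(s)}G(\pi,\alpha,\beta)\,G'(\pi,\alpha',\beta').
\]
Fix one of them for each pair, in at most $(2E+1)^{M}$ ways. For given partitions $\pi$, every remaining factor involves the old labels of one row only. The sum over the old labels therefore factorises over the rows.

We obtain a scheme whose vertices are the rows, in which each pair has become an edge $i\to i'$ of level $s$ labelled by $\pi$. The table of a row is the product of its old tables and its factors $G,G'$, summed over its old labels. Its digit set is the union of the old, disjoint, digit sets, so the condition on exponents is preserved. There are $\nu q^2/2$ edges from $i$ to $i'$, one for each $(j,j',m)$.

If instead $\sum\bar s\le E$, we use Lemma \ref{lem:sep}(b) and merge the columns in the same way.
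\end{proof}

\subsection{Proof of Proposition \ref{prop:theta}}

Let $g$ be the largest number of the form $2^{2^i}$ with $g^4\le n$, so that $\log g>\frac18\log n$. Put $w=\lceil n/g^2\rceil\ge g^2$, $n'=wg^2$ and $b=2^w$. Then $n\le n'\le2n$. Write each $a<2^{n'}$ as
\[
a=\sum_{p,q=0}^{g-1}d_{pq}\,b^{p+gq},\qquad 0\le d_{pq}<b,
\]
and set $h_p(Z)=\sum_qd_{pq}Z^q$ and $h=\sum_pb^ph_p$. Then $a=h(b^g)$ and $\deg h^2<2g$. Lagrange interpolation gives real numbers $\lambda_0,\dots,\lambda_{2g-1}$, independent of $a$, with
\begin{equation}\label{eq:square}
a^2=\sum_{j=0}^{2g-1}\lambda_j\Big(\sum_{p=0}^{g-1}b^ph_p(j)\Big)^2 .
\end{equation}
The integers $h_p(j)$ satisfy $0\le h_p(j)<b(2g)^g\le2^{2w}$. By \eqref{eq:partitions}, we can encode the integers in $[0,2^{2w})$ injectively by partitions of $(2w+1)^2$.

Consider the scheme on the vertices $0,\dots,g-1$ with two edges of level $(2w+1)^2$ for each ordered pair. The edge $p\to i$ with index $\tau\in\{0,1\}$ is intended to carry $h_p(i+\tau g)$. The table at $i$ vanishes unless
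\begin{itemize}
\item the outgoing labels encode $h_i(0),\dots,h_i(2g-1)$ for some digits $d_{i0},\dots,d_{i,g-1}$, which are then unique; and
\item the incoming labels encode integers, say $v_{p\tau}$ on the edge from $p$ with index $\tau$.
\end{itemize}
In that case the entry is
\[
(-X)^{b^ih_i(b^g)}\exp\bigg(-4\sum_{\tau=0}^1\lambda_{i+\tau g}\Big(\sum_pb^pv_{p\tau}\Big)^2\bigg).
\]
The set $D_i$ consists of the binary positions occupied by $d_{i0},\dots,d_{i,g-1}$. The labellings which contribute to the value correspond bijectively to the integers $0\le a<2^{n'}$. By \eqref{eq:square} the value is $P_n(X)$. This scheme has
\[
M_0=2g^2\le2\sqrt n,\qquad E=2g^2(2w+1)^2,\qquad M_0E\le36\,n'^2 .
\]

Apply Lemma \ref{lem:merge} repeatedly, and stop as soon as the number $r$ of vertices is at most $\log n$. Each step takes the square root of the number of vertices. For large $n$ we have $g>\log n$, and so $2\le\sqrt{\log n}<r\le\log n$. Every vertex number along the way has the form $2^{2^i}$, so $\nu$ remains even and all steps are permitted. If $m$ steps are made, then $2^m=\log g/\log r$. The final schemes therefore have
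\[
M=2^{-m}M_0\le8M_0\frac{\log\log n}{\log n}
\]
edges, and there are at most $(2E+1)^{3M_0}=\e^{O(\sqrt n\log n)}$ of them.

The value of a final scheme is a sum of products of $r$ table entries, with one product for each labelling of its edges. By \eqref{eq:partitions} and the Cauchy--Schwarz inequality, the number of labellings is at most $\e^{3\sqrt{ME}}=\e^{O(\Phi(n))}$. This bounds $k$. Finally, every digit set has $n'/r$ elements, so every entry has at most $2^{n'/r}\le2^{2n/\sqrt{\log n}}$ monomials. This bounds $t$. \qed

\section{Proofs}\label{sec:proofs}

Both theorems are first proven for networks made of exact exponentials and products, and then transferred to $\sigma$.

An \emph{ideal architecture} is a layered graph as in Section \ref{sec:setup} with two kinds of hidden nodes. An \emph{exponential node} computes $\e^{\ell}$. A \emph{product node of order} $j\ge1$ computes $\ell_1\cdots\ell_j$. Here $\ell,\ell_1,\dots,\ell_j$ are adjustable affine functions of the predecessors of the node. A product node of order one is called \emph{linear}.

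To an ideal architecture we associate a $\sigma$-architecture with the same inputs and the same number of layers. Each exponential node is replaced by one $\sigma$-node, and each product node of order $j$ by $2^j$ of them. Each edge is replaced by all edges between the corresponding groups of nodes.

\begin{lemma}\label{lem:transfer}
Under Assumption \ref{ass}, every function computed by an ideal architecture is a locally uniform limit of functions computed by the associated $\sigma$-architecture.
\end{lemma}

\begin{proof}
Assumption \ref{ass}(ii) gives
\[
\e^z=\lim_{B\to\infty}c_0^{-1}\e^{\kappa B}\big(\sigma(z/\kappa-B)-\sigma_-\big).
\]
By Assumption \ref{ass}(i), for each $j$ there is a point $z_j$ near which $\sigma$ is smooth and at which $\sigma^{(j)}(z_j)\ne0$. For bounded $x_1,\dots,x_j$ and small $\delta$,
\[
\sum_{A\subseteq\{1,\dots,j\}}(-1)^{j-|A|}\sigma\Big(z_j+\delta\sum_{i\in A}x_i\Big)
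=\delta^jx_1\cdots x_j\int_{[0,1]^j}\sigma^{(j)}\Big(z_j+\delta\sum_i\theta_ix_i\Big)\,d\theta .
\]
After division by $\delta^j\sigma^{(j)}(z_j)$, the left-hand side tends to $x_1\cdots x_j$ as $\delta\to0$. Both limits are locally uniform. Thus each ideal node is approximated by an affine combination of the $\sigma$-nodes that replace it, and this combination can be absorbed into the weights and biases of the next layer. Locally uniform convergence of continuous maps is preserved under composition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:osc}}\label{sec:proof_osc}

Define
\[
\Theta_n(u):=P_n(\e^{8u})=\e^{4u^2}\sum_{a=0}^{2^{n'}-1}(-1)^a\e^{-4(a-u)^2}.
\]
Let $u=a+s$ with $a\in\{0,\dots,2^n-1\}$ and $|s|\le1/4$. The term with index $a+i$, $i\ne0$, divided by the term with index $a$, has absolute value $\e^{-4(i^2-2is)}\le\e^{-2|i|}$. Since $2\sum_{i\ge1}\e^{-2i}<1/2$, we obtain
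\begin{equation}\label{eq:sign}
(-1)^a\Theta_n(a+s)>0,\qquad (-1)^a\Theta_n(a)\ge\tfrac12 .
\end{equation}

By \eqref{eq:sps}, $\Theta_n$ is computed by an ideal architecture with two hidden layers, which we call a \emph{block}. The first layer has one exponential node for each monomial of each $P_{ij}$. The second has $k$ product nodes of order $r$. A block has $O(krt)$ nodes and edges, and passing to $\sigma$ multiplies this number by at most $4^r\le n^2$. Hence there is a constant $C$ such that the associated $\sigma$-architecture has at most $\e^{C\Phi(n)}$ parameters. The strict inequalities in \eqref{eq:sign} hold on a compact set, so Assertion 1 follows from Lemma \ref{lem:transfer}.

Given $W$, choose
\begin{equation}\label{eq:n}
n=\Big\lfloor\frac{\omega(W)\log W}{4C}\Big\rfloor .
\end{equation}
Then $\log n=(1+o(1))\log\log W$, and so $C\Phi(n)=(\frac14+o(1))\log W$. For large $W$ the network $f_n$ has at most $W^{1/3}$ parameters and at least $2^n-1\ge W^{c\,\omega(W)}$ sign changes, with $c=1/(8C)$. This proves Assertion 2. \qed

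\subsection{Proof of Theorem \ref{thm:vc}}\label{sec:proof_vc}

Let $n$ be given by \eqref{eq:n}, and write $\Theta=\Theta_n$, $J=\lfloor n/3\rfloor-1$ and $m=\lfloor W/3\rfloor$. We proceed in three steps:
\begin{itemize}
\item[(i)] store $RJ$ bits in one real number, for any $R\ge1$, so that $\Theta$ can read them;
\item[(ii)] construct an ideal architecture which shatters $mRJ$ points;
\item[(iii)] pass to $\sigma$ and count the parameters.
\end{itemize}

\subsubsection{Step (i): Storing and reading bits}

For $\epsilon=(\epsilon_0,\dots,\epsilon_{J-1})\in\{0,1\}^J$ put
\[
v_\epsilon=\sum_{j<J}\epsilon_j8^{-j},\qquad I_\epsilon=[v_\epsilon,v_\epsilon+8^{-J}]\subset[0,8/7].
\]
Note that $8^J\cdot\frac87<2^n$. If $v\in I_\epsilon$ and $0\le j<J$, then $8^jv=a+s$, where $a=\sum_{i\le j}\epsilon_i8^{j-i}$ has the parity of $\epsilon_j$ and $0\le s\le1/7$. By \eqref{eq:sign},
\begin{equation}\label{eq:read}
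(-1)^{\epsilon_j}\,\Theta(8^jv)>0\qquad(v\in I_\epsilon,\ 0\le j<J).
\end{equation}

Now let $T(v)=4\Theta(8^Jv)$. The endpoints of $8^JI_\epsilon$ are consecutive integers in $[0,2^n)$. By \eqref{eq:sign} and the intermediate value theorem, $T(I_\epsilon)\supseteq[-2,2]\supset I_{\epsilon'}$ for all $\epsilon,\epsilon'$. Choosing preimages one after another, we find for any strings $\epsilon^0,\dots,\epsilon^{R-1}$ a number $v$ whose iterates satisfy
\begin{equation}\label{eq:itinerary}
T^\rho(v)\in I_{\epsilon^\rho}\qquad(0\le\rho<R).
\end{equation}

\subsubsection{Step (ii): The ideal architecture}

Suppose first that $L\ge5$, and put $R=\lfloor(L-2)/3\rfloor\ge L/7$. For $\mathbf w\in\R^m$ consider
\[
F_{\mathbf w}(x,\xi)=\Theta\Big(\sum_{\rho=0}^{R-1}\xi_\rho\,T^\rho(\mathbf w\cdot x)\Big),\qquad (x,\xi)\in\R^m\times\R^R .
\]
We evaluate it at the $mRJ$ points $(\mathbf e_i,8^j\mathbf e_\rho)$ with $1\le i\le m$, $0\le\rho<R$ and $0\le j<J$, where $\mathbf e$ denotes a standard basis vector. The values are $\Theta(8^jT^\rho(\mathbf w_i))$. By \eqref{eq:read} and \eqref{eq:itinerary}, any pattern of strict signs on these points is obtained for a suitable $\mathbf w$.

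All of the functions $F_{\mathbf w}$ are computed by a single ideal architecture.
\begin{itemize}
\item In the first hidden layer, a linear node computes $\mathbf w\cdot x$.
\item Each of the $R-1$ applications of $T$ takes three layers, namely a block followed by a linear node.
\item Meanwhile, the inputs $\xi_\rho$ and the iterates already computed are copied forward by at most $2R$ linear nodes per layer, each with one incoming edge.
\item One layer forms the products $\xi_\rho T^\rho(\mathbf w\cdot x)$, one layer adds them, and a final block applies $\Theta$.
\end{itemize}
The number of hidden layers is $1+3(R-1)+4=3R+2\le L$.

If $L\in\{3,4\}$, we put $R=1\ge L/7$ and use $F_{\mathbf w}(x)=\Theta(\mathbf w\cdot x)$ instead. This is a linear node followed by a block, so it has three hidden layers. By \eqref{eq:read}, it realises every pattern of strict signs on the $mJ$ points $8^j\mathbf e_i$.

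\subsubsection{Step (iii): Counting the parameters}

The set of points is finite and the signs are strict. By Lemma \ref{lem:transfer}, the associated $\sigma$-architecture shatters the same $mRJ$ points.

The $m$ edges leaving the inputs $x_i$ end at a linear node, so they give $2m$ parameters. The $R$ blocks, with their incoming and outgoing edges, give $O(RW^{1/3})$ parameters by the choice \eqref{eq:n}. The remaining nodes have order at most two, and together with the remaining edges they give $O(R^2)$ parameters. Since $R\le W^{1/3}$, the total is $2m+O(W^{2/3})\le W$ for large $W$. Consequently
\[
V_\sigma(W,L)\ge mRJ\ge c\,WL\,\omega(W)\log W
\]
for a constant $c>0$ and all large $W$. \qed

\section{Application to the comparison with ReLU networks}\label{sec:application}

We now compare $\sigma$ with the ReLU activation $z\mapsto\max(z,0)$.

\subsection{Capacity}

It is shown in \cite{BHLM} that $V_{\mathrm{ReLU}}(W,L)=O(WL\log W)$. Together with Theorem \ref{thm:vc}, this gives a constant $c'>0$ such that
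\[
V_\sigma(W,L)\ge c'\,\omega(W)\,V_{\mathrm{ReLU}}(W,L)\qquad(W\ge W_0,\ 3\le L\le W^{1/3}).
\]
It also follows that a ReLU architecture with $O(W)$ parameters needs a depth of order at least $\omega(W)$ to reach the VC dimension $V_\sigma(W,3)$.

\subsection{Alternating labels}

The task of fitting $2^n$ points on a line with alternating labels separates deep from shallow piecewise polynomial networks \cite{Telgarsky}. By Theorem \ref{thm:osc}, it also separates the two kinds of activation function.

\begin{proposition}
Let $\sigma$ satisfy Assumption \ref{ass}. For every large $W$ there are a $\sigma$-network $f$ with one input, two hidden layers and at most $W$ parameters, and a finite set $Z\subset\R$ on which $f\ne0$, with the following property. If a ReLU network with $L$ hidden layers of at most $N$ nodes each has the same sign as $f$ on $Z$, then
\[
N+1\ge W^{c\,\omega(W)/L},
\]
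where $c$ is the constant of Theorem \ref{thm:osc}. For fixed $L$, the width $N$ is thus superpolynomial in $W$.
\end{proposition}

\begin{proof}
Take $f=f_n$ with $n$ as in \eqref{eq:n}, and $Z=\{0,\dots,2^n-1\}$. On an interval on which all earlier layers of the ReLU network are affine, the next layer creates at most $N$ breakpoints. The network therefore has at most $(N+1)^L$ affine pieces. By \eqref{eq:alt} its increments over consecutive unit intervals alternate in sign, so it has at least $2^n-1\ge W^{c\,\omega(W)}$ pieces.
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

We have shown that two basic properties of piecewise polynomial networks of fixed depth do not extend to the standard sigmoid. The number of sign changes along a line is not polynomially bounded, even with two hidden layers (Theorem \ref{thm:osc}). The VC dimension is not $O(W\log W)$, even with three hidden layers (Theorem \ref{thm:vc}). Only the exponential tail of the activation function and its non-polynomial behaviour on one interval were used.

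These results do not determine the true order of growth. A wide gap remains between Theorem \ref{thm:vc} and the upper bound $O(W^4)$ of \cite{KM}. We do not know whether $V_\sigma(W,L)$ can reach $W^{1+\delta}$, for some $\delta>0$, when $\sigma$ is the standard sigmoid and $L$ is fixed. Nor do we improve the quadratic lower bound of \cite{KS} for unrestricted depth, and our argument leaves open whether \eqref{eq:WlogW} holds with one or two hidden layers. The proof in Section \ref{sec:proof_vc} uses only the sign pattern \eqref{eq:sign} and the size of a block, so a smaller block with this sign pattern would improve the lower bound directly.

\end{document}
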